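# A direct proof of hyperbolicity of renormalization for bi-cubic circle maps of bounded type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the theorem of Estevez and Yampolsky that renormalization of bi-cubic circle maps of bounded type has a uniformly hyperbolic attractor with stable foliation of codimension two. We use the ordinary renormalization of pairs, in coordinates in which a collision of critical orbits is not singular. Hyperbolicity then reduces to one linear statement, which we prove by classical function theory.

## 1. Introduction

A *bi-cubic circle map* is an analytic orientation-preserving homeomorphism of $\mathbb R/\mathbb Z$ with exactly two critical points, both cubic, and with irrational rotation number. It has *type $\le B$* if the partial quotients of its rotation number are at most $B$. We write $\mathcal R$ for renormalization of commuting pairs.

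**Previous results.** Yampolsky proved hyperbolicity for one critical point [Y02, Y03], and at periodic orbits for two cubic critical points [Y19]. Estevez, Smania and Yampolsky [ESY] proved complex bounds and rigidity for bi-cubic maps of bounded type.

Estevez and Yampolsky [EY] then proved uniform hyperbolicity of the whole attractor, including the maps at which the critical orbits collide. Theirs is the only proof I know. Besides [ESY], it uses cylinder renormalization lifted to a space of triples, the unicritical hyperbolicity theory, Lyubich's Small Orbits Theorem, rigidity of complex towers, density of periodic orbits, and a lemma of Mañé. The proof below uses none of these additional tools.

**Theorem.** *There are real-analytic Banach manifolds $M_r$, $r>0$, of pairs of interval maps, such that passing to the first return pair embeds the bi-cubic circle maps in $\bigcup_r M_r$. For every $B$ there is a compact set $K=\mathcal RK$ that attracts all bi-cubic maps of type $\le B$. For every small $r$ and every large even $N$, the following hold.*

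1. *$R=\mathcal R^N$ is a compact analytic operator from a neighbourhood of $K$ in $M_r$ to $M_r$.*
2. *$K$ is uniformly hyperbolic for $R$, with two-dimensional unstable spaces.*
3. *The local stable manifolds form a continuous family of analytic submanifolds of codimension two. A bi-cubic pair $\zeta'$ lies in the stable set of $\zeta\in K$ if and only if, for some $n$, there is a topological conjugacy between $\mathcal R^n\zeta'$ and $\mathcal R^n\zeta$ that preserves critical points and their orders.*

Here $r$ is the width of the domain of analyticity. As in [EY], the width and the number of steps depend on $B$. As usual for a non-invertible map, unstable spaces are attached to complete (two-sided) orbits. The set $K$ contains the attractor of [EY], so this gives their Main Theorem, with a different function space.

**What is new.** There are three new ingredients: the coordinates of §2, the construction of an invariant quasiconformal vector field in §3 without a pullback argument, and the dimension count in §5.

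Several ideas are borrowed. Commutation to finite order is used by Gaidashev and Yampolsky [GaY], following Mestel. The reduction of hyperbolicity to the absence of bounded tangent orbits is due to Sacker and Sell [SS], and was applied to renormalization by Smania [S]. Equation (7) is Lyubich's equation for horizontal vectors [L]. Towers and the blow-up of an invariant line field are McMullen's [Mc].

## 2. The attractor and the function space

### 2.1. Pairs

We renormalize at a critical *value*, so that the return maps are cubes.

A *pair* $\zeta$ consists of increasing real-analytic functions $\phi,\psi$. We put
$$\eta=\phi^3,\qquad \xi=\psi^3,$$
and require $\xi(0)=1$ and $\eta(0)=-b<0<\eta\xi(0)$. The functions $\phi$ and $\psi$ are defined near $I_\eta=[0,1]$ and $I_\xi=[-b,0]$ respectively. Put $J=I_\xi\cup I_\eta$.

The pair *commutes* if $\phi\circ\xi=\psi\circ\eta$ near $0$. Comparing local degrees in this identity shows that
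$$d(\zeta)=\prod_{y\in[x,\xi(x))}\deg_y\phi\ \prod_{y\in[\eta(x),x)}\deg_y\psi$$
does not depend on the cut point $x$ near $0$. A commuting pair is *bi-cubic* if $d=3$. In that case
$$\phi'=u^2,\qquad \psi'=w^2,$$
where $u,w$ are real-analytic with only simple zeros on their closed intervals.

The *height* $a$ is defined by $\eta^{\circ(a+1)}\xi(0)<0<\eta^{\circ a}\xi(0)$. The renormalization $\mathcal R\zeta$ is the first return pair $(\eta^{\circ a}\xi,\eta)$, linearly rescaled. It preserves $d$, because the orbits of the new intervals tile $J$ and do not come back to $0$ before their return. A pair has type $\le B$ if all its successive heights are defined and at most $B$.

Let $F$ be the lift of a bi-cubic circle map $f$ with a critical value at $0$, and let $a_0$ be its first partial quotient. Then $(F^{\circ a_0}-1,F)$, rescaled, is a bi-cubic pair, and it determines $f$. The same construction applies to a map with one critical point of order nine.

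The usual pair, based at the critical *point*, is $(\phi(z^3),\psi(z^3))$ in the local coordinate in which $f$ is $z^3$. This coordinate becomes linear under rescaling, so the two conventions give the same limit set. A critical point of order nine at the origin simply means that a simple zero of $u$ or $w$ is passing through $0$.

Conversely, take a bi-cubic pair and a regular point $x<0$ of $\xi$ near $0$, and glue the ends of $[x,\xi(x)]$ by $\xi$. The first return map becomes an analytic circle map $f_\zeta$ with critical value $0$. It has two cubic critical points or one of order nine. Up to an analytic coordinate change and a shift of index, it has the same renormalizations as $\zeta$.

If the rotation number $\rho$ of such a map is irrational, the map is conjugate to a rotation [Yo]. Its *signature* is $(\rho,\delta)$, where $\delta\in\mathbb R/\mathbb Z$ is the invariant measure of the arc from $0$ to the other critical value. For order nine, $\delta=0$.

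### 2.2. The two quoted theorems

Let $U_s(I)$ be the complex $s|I|$-neighbourhood of an interval $I$. A *compact family* is a set of bi-cubic pairs that is compact for uniform convergence on such neighbourhoods, for some fixed $s$.

**Theorem A (complex bounds [ESY, §3]).** *For each $B$ there is $r_0>0$ with the following property. Let $S$ be a compact family of type $\le B$, and let $\varepsilon>0$ be small. Then for $\zeta\in S$ and $n\ge n_0(S,\varepsilon)$:*

- *the compositions defining $\mathcal R^n\zeta$ make sense on the sets $U_{r_0}$ around its intervals, with each factor applied within $\varepsilon$ of its own interval;*
- *the maps of $\mathcal R^n\zeta$ are bounded there by $1/r_0$, and $r_0\le b\le 1/r_0$.*

This is a weak form of the cited bounds, applied to $(\phi(z^3),\psi(z^3))$ and pushed forward by $z^3$.

**Theorem B (rigidity [ESY]; for order nine [dFdM]).** *Two circle maps as above with the same signature and rotation number of bounded type are $C^1$-conjugate by a map fixing $0$.*

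Both cases are also stated in [GY, Theorem 1.2]. In particular, the distance between the $n$-th renormalizations of two such maps tends to zero. Theorems A and B are independent of [EY].

### 2.3. The attractor

Each map of $\mathcal R^n\zeta$, before rescaling, is a composition of $\eta$'s and $\xi$'s on an interval $I$. A *prefix* $h$ is a proper initial part of this composition, possibly empty. The *tiles* $h(I)$ partition $J$.

**Lemma 1.** *Consider all renormalizations as in Theorem A, with $\varepsilon$ so small that, on $S$, the zeros of $u,w$ within $\varepsilon$ of the intervals are real.*

*(a) Their prefixes, affinely normalized to map $[0,1]$ onto itself, form a normal family on $U_{r_0/2}([0,1])$ with non-constant limits.*

*(b) Every limit of these renormalizations is a bi-cubic pair of type $\le B$.*

*Proof.* The bounds on $b$ at subsequent levels show that the limits are commuting pairs of type $\le B$. Their maps are non-constant. So the renormalized maps, and therefore their prefixes, have uniformly bounded valence on $U_{3r_0/4}$. A family of bounded valence that is bounded on a segment is normal, by Montel's theorem on quasi-normal families [Mo]. This proves (a).

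For (b), let $\phi_i\to\phi$ and let $x$ be a critical point of $\phi$ in its interval. (The case of $\psi$ is identical.) Take critical points $z_i\to x$ of $\phi_i$. Some prefix $h_i$ sends $z_i$ to a real critical point of the next factor, or is nonempty and sends $z_i$ to $0$. By (a) there are real $x_i\to x$ with $h_i(x_i)=h_i(z_i)$. So $x_i$ is critical, with the same critical value as $z_i$.

Since $d=3$, the map $\phi_i$ has only one real critical point near $x$, and it is cubic. (If $x$ is an endpoint, move the cut point.) Thus near $x$ the map $\phi_i$ is a proper map of discs with one critical value, and so it has only one critical point. Hence $d=3$ in the limit. ∎

Let $K=K_B$ be the set of bi-cubic pairs that have a backward $\mathcal R$-orbit contained in a compact family of type $\le B$. Theorem A, Lemma 1 and a diagonal argument show that $K$ is a compact family and $\mathcal RK=K$. They also show that $K$ contains every limit point of the orbit of every bi-cubic pair of type $\le B$.

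### 2.4. The manifold and the operator

Let $E_r$ be the real Banach space of bounded real-symmetric holomorphic functions on $U_r([0,1])$. We use
$$(b,\ u,\ w(-b\,\cdot))\in\mathbb R\times E_r\times E_r$$
as coordinates for a pair that need not commute. The signs of $u,w$ are irrelevant, and we divide by this free finite action.

Put $F_+=\phi\circ\xi$ and $F_-=\psi\circ\eta$. Then $F_\pm'=p_\pm^2$, where
$$p_+=\sqrt3\,(u\circ\xi)\,\psi\,w,\qquad p_-=\sqrt3\,(w\circ\eta)\,\phi\,u .$$
We impose four scalar equations at the origin:
$$F_+(0)=F_-(0),\qquad p_+=\pm p_-+O(z^3).\tag{1}$$
At a bi-cubic pair, $p_\pm$ have at most a simple zero at $0$, so the sign is locally determined.

**Lemma 2.** *Equations (1) have surjective differential at every bi-cubic pair.*

*Proof.* Since $d=3$, the numbers $u(1)$ and $w(0)$ are not both zero.

If $u(1)\ne0$, vary the 2-jet of $w$ at $0$ while fixing its 2-jet at $-b$. If $w(0)\neq0$, vary the 2-jet of $u$ at $1$ while fixing its 2-jet at $0$. In either case the 2-jet of $p_-$ is fixed, and that of $p_+$ changes by an invertible triangular map.

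Finally, the variation $\dot u=z^4(1-z)^4u$ affects only the first equation, and affects it nontrivially. ∎

So the solutions of (1) near the bi-cubic pairs form an analytic Banach manifold $M=M_r$. It contains any given bi-cubic pair once $r$ is small.

Fix $r<r_0/8$ so small that, on $K$, the zeros of $u,w$ in the sets $U_{2r}$ are real. Apply Theorem A to $S=K$ with $\varepsilon\ll r$, take an even $N\ge n_0$, and put $R=\mathcal R^N$.

The heights are locally constant near $K$. The formulas
$$\sqrt{(g\circ h)'}=(\sqrt{g'}\circ h)\sqrt{h'},\qquad \sqrt{\eta'}=\sqrt3\,\phi u,\qquad \sqrt{\xi'}=\sqrt3\,\psi w$$
show that $R$ is analytic near $K$. Its values extend boundedly to $U_{2r}$, so $R$ and $DR$ are compact.

The two compositions of $\mathcal R\zeta$ are $\eta^{\circ a}\circ\xi\eta$ and $\eta^{\circ a}\circ\eta\xi$. So, up to rescaling, $R$ acts by
$$F_\pm\mapsto G\circ F_\pm\quad\text{with a common increasing }G.\tag{2}$$
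As $G'$ is a square, (1) is preserved. This proves part 1 of the Theorem.

A prefix $h$ for $R$ has imaginary part at most $\varepsilon$ on $U_{r_0}(I)$. For small $\varepsilon$, the gradient estimate for harmonic functions therefore gives
$$\lambda\,|h'|\le \tfrac12\quad\text{on }U_{r}(I),\tag{3}$$
where $\lambda$ is the rescaling factor of $R$. In particular $\lambda\le\frac12$.

**Lemma 3.** *A backward $R$-orbit that stays near $K$ consists of bi-cubic pairs. Along a bounded backward $DR$-orbit over $K$, we have $\dot F_+=\dot F_-$.*

*Proof.* Undo the rescalings, so that level $m$ has size $\lambda_m$, with $\lambda_m\to\infty$ as $m\to-\infty$. By (2), the map $F_-^{-1}\circ F_+$ on a fixed small interval about $0$ is independent of $m$.

In normalized coordinates, $F_+-F_-=O(x^4)$ and $F_-'(x)\ge |x-s|^2/C$ for some real $s$. Hence
$$|F_-^{-1}F_+(x)-x|^3\le C|x|^4/\lambda_m\to0 ,$$
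so the pairs commute. They have $d=3$ because simple real zeros persist.

Over $K$, the function $(\dot F_+-\dot F_-)/F_-'$ is likewise independent of $m$. It is bounded by $C|x|^4/(\lambda_m|x-s_m|^2)$ for some real $s_m$. Along a subsequence this tends to $0$ for all $x$ but one. ∎

## 3. There are no bounded tangent orbits

**Proposition 4.** *Let $(\zeta_n)_{n\in\mathbb Z}$ be an $R$-orbit in $K$, and let $v_{n+1}=DR\,v_n$ with $\|v_n\|\le1$. Then $v_0=0$.*

We will show that $(v_n)$ is induced by a vector field on $\mathbb C$, and then that this field is holomorphic. Constants $C$ depend only on $B,r,N$.

### 3.1. Words

Undo the rescalings, so that the pair $(\eta_n,\xi_n)$ acts on an interval $J_n$, with $\xi_n(0)=\lambda_n$ and $\lambda_0=1$. The *letters of level $n$* are $\eta_n$ and $\xi_n$, each restricted to the set $U_r(I)$ around its interval. A *word* is a composition of letters, on its natural domain. Every nonempty word is a cube, $g=\Phi_g^3$.

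The vectors $v_n$ give each word a first-order variation $\dot g$, by the chain rule
$$(g\circ h)^{\textstyle\cdot}=\dot g\circ h+(g'\circ h)\,\dot h .$$
We identify germs of words that differ by expanding a letter into letters of lower level, or by the relation $\eta_n\xi_n=\xi_n\eta_n$ near $0$. By Lemma 3 this respects $\Phi_g$ and $\dot\Phi_g$.

The scales $\lambda_n$ vary too. To account for this, put $\sigma(z)=\dot\lambda_n/\lambda_n$ for $\lambda_{n+1}<|z|\le\lambda_n$. Then
$$|\sigma(z)-\sigma(z')|\le C\big(1+\big|\log|z/z'|\big|\big).\tag{4}$$
Define
$$\alpha(z)=\sigma(z)z,\qquad \alpha(0)=0,\qquad e_g=\dot g-\alpha\circ g+g'\alpha .$$
The functions $e_g$ obey the same chain rule, and $|e_g|\le C\lambda_n$ for a letter of level $n$.

Let $h$ be a prefix of the level-$m$ expansion of a level-$n$ letter with interval $I$. Write $h=h_m\circ\dots\circ h_{n-1}$, where $h_j$ is a prefix for the step from level $j$ to level $j+1$. Then (3) and a geometric series give
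$$|h'|\le 2^{m-n}\lambda_m/\lambda_n,\qquad |e_h|\le C\lambda_m\qquad\text{on }U_r(I).\tag{5}$$

**Lemma 5.**

*(a) If two words are defined at $z$, then one is the other followed by a possibly empty word.*

*(b) We have $|\operatorname{Im}\Phi_g(z)|\le|\Phi_g'(z)|\,|\operatorname{Im}z|$, and likewise for $g$.*

*(c) If $g(z)\notin\mathbb R$, the local inverse of $g$ extends univalently to the half-plane containing $g(z)$, with values in the half-plane containing $z$. On each hyperbolic ball it is inverse to an expansion of $g$.*

*Proof.* Expand the words to a level $m\to-\infty$. By (5), each letter is then applied within $o(\lambda_m)$ of its interval.

(a) If the first letters agree, cancel them. If they differ, the point is near $0$, and each of the two letters can only be followed by the other. So we can commute and cancel, unless each word is a single letter. In that case expand once more. The two expansions have different lengths, so this case cannot recur.

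(b) The inequality holds for $z^3$, because $|\sin3t|\le3|\sin t|$. It holds for a real-analytic diffeomorphism up to a factor $1+O(|\operatorname{Im}z|^2)$. Locally, $\phi$ and $\psi$ are compositions of such maps, uniformly on $K$.

By Lemma 1(a), the inequality therefore holds for a level-$n$ letter and its cube root up to the factor $\prod_T(1+C|T|^2/\lambda_m^2)$, taken over its tiles in $J_m$. We have $\sum|T|\le C\lambda_m$ and $\max|T|=o(\lambda_m)$, so this factor tends to $1$.

(c) Fix $L$. For very negative $m$, each letter is defined on the hyperbolic $L$-ball about the point where it is applied. By (b), a letter has no critical points over $\mathbb C\setminus\mathbb R$, and lifting a path does not increase its hyperbolic length. So the inverse branch extends to the $L$-ball about $g(z)$. ∎

**Lemma 6.**

*(a) For every disc $D=D(x,s)$ with $x\in\mathbb R$, there are a level $n$ and a word $h$ that maps a domain $D'\subset D(0,C\lambda_n)$ properly onto $D$, with*
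$$|h'|\le Cs/\lambda_n,\qquad |e_h|\le C(|x|+s)\qquad\text{on }D'.$$

*(b) Within hyperbolic distance $C$ of every $z\notin\mathbb R$ there is a point $p$ with two properties:*

- *some word $g$ is defined on the segment $[z,p]$, with $g(p)\in\mathbb R$ and $\Phi_g(p)\notin\mathbb R$;*
- *some word $F$ is defined on $D(p,|\operatorname{Im}z|/C)$, vanishes at $p$, and after rescaling belongs to a fixed compact family of non-constant maps.*

*Proof.* By Lemma 1(a), nested tiles of consecutive levels have comparable lengths. Fix a large $C_1$. We can therefore choose $m$ with $\lambda_m\asymp|x|+s$, and a tile $T=h(I)\ni x$ in $J_m$, of some level $n$, with $C_1s\le|T|\le Cs$.

If $C_1$ is large enough, Lemma 1(a) shows that the component of $h^{-1}(D)$ meeting $I$ is compactly contained in $U_r(I)$. It also gives $|h'|\le C|T|/\lambda_n$. With (5), this proves (a).

For (b), take $x=\operatorname{Re}z$ and $s=2|\operatorname{Im}z|$. Either $\eta_n$ or $\eta_n^{\circ a}\xi_n$ is defined on $I$ and has a zero there. Write this word as $g\circ h$.

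By Lemma 1(a), $g$ is defined on $U_{2c}(T)$ for a uniform $c>0$, and $|g|\le C\lambda_n$ there. For large $C_1$ we have $z\in U_c(T)$. The interval $g(T)$ contains $0$ and has length comparable to $\lambda_n$. So the rescaled maps $\Phi_g$ form a normal family with non-constant limits, and
$$\Phi_g(U_c(T))\supset D(0,\lambda_n^{1/3}/C).$$

Let $y$ be the zero of $\eta_{n+k}$ in its interval, with $k$ large and fixed. Choose $p\in U_c(T)$, in the half-plane of $z$, with $\Phi_g(p)=e^{\pm2\pi i/3}y^{1/3}$. The Cauchy estimate for $\Phi_g'$ gives $|\operatorname{Im}p|\ge|T|/C$. Take $F=\eta_{n+k}\circ g$. ∎

### 3.2. Proof of Proposition 4

**Step 1. Expansion.** Every point $z$ is of one of three kinds:

- (i) some word, possibly empty, has $g(z)\in\mathbb R$ and $g'(z)\ne0$;
- (ii) some word has $\Phi_g(z)=0$ and $\Phi_g'(z)\ne0$;
- (iii) no word maps $z$ to $\mathbb R$.

Indeed, if a word first brings a non-real $z$ to $\mathbb R$ at its last letter, then $\Phi_g'(z)\ne0$. This follows from Lemma 5(b) and the fact that $u,w$ have only real zeros.

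Almost every point is of kind (iii). For such a point, take $g$ from Lemma 6(b). Since $g(p)$ is real, the inverse branch of Lemma 5(c) omits a point of $[z,p]$. By the Schwarz lemma, $g$ expands the hyperbolic metric at $z$ by a uniform factor greater than $1$. Repeating, we get words $g_k$, with inverse branches $\theta_k$, such that
$$r_k:=|\operatorname{Im}g_k(z)|/|g_k'(z)|\to0 .$$

It follows that for every $\epsilon>0$ there is $C_\epsilon$ such that every $z\ne0$ has a word $g$ with
$$|\operatorname{Im}g(z)|\le\epsilon|zg'(z)|,\qquad |g(z)|+|e_g(z)|\le C_\epsilon|zg'(z)|.\tag{6}$$
To see this, shift levels so that $1/C\le|z|\le1$. For each of the three kinds, the word found above also works for nearby points and nearby orbits $(\zeta_n)$. In case (ii) this uses $|g'|\asymp|\Phi_g|^2$ and $|e_g|\le C|\Phi_g|^2$. The space of complete orbits in $K$ is compact, so a finite cover gives (6).

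**Step 2. A vector field on a dense set.** Let $O$ be the set of images of $0$ under words. Each pair is a first return pair of the earlier ones, so $O\cap J_m$ is the forward orbit of $0$ under the level-$m$ pair. It therefore consists of points $h(0)$ with $h$ as in (5), and $O$ is dense in $\mathbb R$.

No nonempty word has a real fixed point, because the rotation numbers are irrational. So by Lemma 5(a) and (5), the formula $\gamma(h(0))=e_h(0)$ defines a function on $O$ with $|\gamma(x)|\le C|x|$.

Let $Y$ be the set of $z$ for which some word $G$ has $G(z)\in O$ and $\Phi_G(z)\notin\mathbb R$. By Lemma 5(a), $G$ is unique. By Lemma 5(b),
$$\nu(z):=|zG'(z)/G(z)|\ge1 .$$
The points $p$ of Lemma 6(b) lie in $\overline Y$. Pull them back by $\theta_k$ and apply the Koebe theorem: every point of kind (iii) is within $Cr_k$ of $\overline Y$. So $Y$ is dense.

For $z\in Y$, put $\gamma(z)=(\gamma(G(z))-e_G(z))/G'(z)$. By Lemma 5(a), words preserve $Y\cup O$, and on this set $e_g=\gamma\circ g-g'\gamma$.

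We claim that $|\gamma(z)|\le C|z|$ on $Y$. Take $g$ from (6), with $\epsilon$ small and fixed. Since $g(z)\ne0$, (6) gives $g'(z)\ne0$. If $g(z)\in O$, the claim follows from the bound on $O$.

Otherwise apply Lemma 6(a) to $D(\operatorname{Re}g(z),2|\operatorname{Im}g(z)|)$. This gives $z'\in Y$ with $h(z')=g(z)$ and
$$|z'h'(z')|\le C\epsilon|zg'(z)|\le\tfrac12|zg'(z)|.$$
Since $g'(z)\gamma(z)+e_g(z)=h'(z')\gamma(z')+e_h(z')$, we get
$$\frac{|\gamma(z)|}{|z|}\le\frac12\frac{|\gamma(z')|}{|z'|}+C,\qquad \nu(z')\le\frac12\nu(z).$$
As $\nu\ge1$, this process stops after finitely many steps. The claim follows.

Put $\beta=\alpha+\gamma$. On $Y\cup O$ it satisfies
$$\dot g=\beta\circ g-g'\beta .\tag{7}$$

**Step 3. The derivative $\bar\partial\beta$ is bounded.** Call a disc of radius $s$ *good* if, on its intersection with $Y$, the function $\beta$ is within $Cs$ of a holomorphic function on the disc. The same estimate then holds on $O$. Indeed $\beta(z)\to0$ as $z\to0$, so (7) shows that each value $\beta(h(0))$ is a limit of values of $\beta$ at nearby points of $Y$.

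Discs centred on $\mathbb R$ are good. In the notation of Lemma 6(a),
$$\beta(h(z'))=\dot h(z')+\sigma(\lambda_n)\,z'h'(z')+O(s).$$
The average of the first two terms over the preimages $z'\in D'$ of a point is holomorphic in $D$.

Every $z$ is the centre of arbitrarily small good discs, with a uniform constant:

- For kind (i), use (7) to pull back small discs centred at $g(z)$.
- For kind (ii), (7) reads
$$\beta=-\frac{\dot\Phi_g}{\Phi_g'}+\frac{\Phi_g}{3\Phi_g'}\big(\sigma\circ g+O(1)\big).$$
On a small disc $D(z,s)$, (4) lets us replace $\sigma\circ g$ by a constant, with total error $O(s)$.
- For kind (iii), the disc $D(g_k(z),|\operatorname{Im}g_k(z)|/2)$ lies in a comparable disc centred on $\mathbb R$. Pull it back by $\theta_k$. By the Koebe theorem, $D(z,r_k/C)$ is good.

Hence $\beta$ extends continuously to $\mathbb C$, and (7) holds on the domain of every word.

Now use Goursat's argument. Given a square $Q$, repeatedly choose a quarter so that the ratio
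$$\Big|\oint_{\partial Q}\beta\,dz\Big|\Big/\operatorname{area}Q$$
does not decrease. The squares shrink to a point. The first square that lies in a small good disc about this point is comparable to that disc, so its ratio is at most $C$. The ratio of the original square is therefore at most $C$ too. Thus $\mu=\bar\partial\beta\in L^\infty$. By (7), $\mu\,d\bar z/dz$ is invariant under all words.

**Step 4. We have $\mu=0$.** Otherwise, take a Lebesgue point $z$ of kind (iii) with $\mu(z)\ne0$. Let $p_k,F_k$ be given by Lemma 6(b) at $g_k(z)$.

By the Koebe theorem, $F_k\circ\theta_k^{-1}$ is defined on a disc of radius $r_k/C$ about $\theta_k(p_k)$, and this disc lies within $Cr_k$ of $z$. Rescale it to the unit disc. Along a subsequence, the rescaled maps converge to a non-constant map $F$, and $\mu$ converges in $L^1$ to the constant $\mu(z)$.

The maps are cubes, so $F$ has a zero of some order $j\ge3$ at the centre. Let $\tau$ be its local deck transformation with $\tau'(0)=e^{2\pi i/j}$. Away from the centre, $\tau$ is a limit of local deck transformations of the approximating maps, and these preserve $\mu$. So $\tau$ preserves a nonzero constant Beltrami differential. This forces $\tau'$ to be real, a contradiction.

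Thus $\beta$ is entire, and $|\beta(z)|\le C|z|(1+|\log|z||)$. Hence $\beta(z)=cz$. The normalization $\xi_0(0)=1$ and (7) give $c=0$. So $\dot\eta_0=\dot\xi_0=0$. Since $\dot\phi'=2u\dot u$ and $\dot\psi'=2w\dot w$, we conclude that $v_0=0$. ∎

## 4. Reduction to minimal sets

By Proposition 4 and compactness of $DR$, there is $m$ such that every tangent orbit over $K$ satisfies
$$\|v_m\|\le\tfrac12\max_{0\le j\le2m}\|v_j\| .$$
Otherwise a limit of longer and longer counterexamples would be a nonzero bounded complete orbit.

Put $L=DR^m$ and use the equivalent norm $|v|=\max_{0\le j<m}\|DR^jv\|$. Then
$$|Lv|\le\tfrac12\max(|v|,|L^2v|).\tag{8}$$
So along an $L$-orbit, once the norm fails to halve, it at least doubles at every later step.

Let $X$ be the compact space of complete $R^m$-orbits in $K$, with the shift map. For $x\in X$, let $E^s(x)$ be the space of vectors with bounded forward orbit. Let $E^u(x)$ be the space of vectors having a bounded backward orbit over $x$. By (8),
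$$|Lv|\le\tfrac12|v|\ \text{ on }E^s,\qquad |Lv|\ge2|v|\ \text{ on }E^u .$$
So $E^s$ is closed and meets $E^u$ only in $0$. By compactness of $L$, the space $E^u$ is finite-dimensional.

We claim that, for every $\alpha$-limit point $y$ and every $\omega$-limit point $y'$ of $x$,
$$\dim E^u(y)\le\dim E^u(x)\le\operatorname{codim}E^s(x)\le\dim E^u(y').\tag{9}$$

Call a finite-dimensional subspace $V$ *expanding* if $|Lv|>|v|$ on $V\setminus\{0\}$. This condition is open, and by (8) it is preserved by $L$. Suppose that $V_i$ are expanding, of a fixed dimension, and that $n_i\to\infty$. The unit vectors of $L^{n_i}V_i$ have longer and longer bounded pasts. By compactness, a subsequence of $L^{n_i}V_i$ converges to a subspace of $E^u$ of the same dimension.

For the first inequality of (9), take $V_i$ close to $E^u(y)$ at points in the past of $x$. For the last, take any finite-dimensional $V$ with $V\cap E^s(x)=0$, and note that $L^jV$ is expanding for large $j$. This proves (9).

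On a minimal subset of $X$ all four numbers in (9) are equal, so that subset is uniformly hyperbolic. Every limit set contains a minimal set. By (9), part 2 of the Theorem will follow once we show that **$\dim E^u=2$ on every minimal set**. Continuity of the splitting follows, as usual, from the uniform estimates.

We need one more consequence of Proposition 4.

**Lemma 7.** *For every $B$, only countably many complete orbits in $K_B$ are asymptotic to a given one in both time directions.*

*Proof.* There is $\epsilon>0$ such that distinct complete orbits are more than $\epsilon$ apart at some time. Otherwise, centre two close orbits at a time when their distance is at least half its supremum. Their normalized differences then subconverge to a nonzero bounded tangent orbit.

So the orbits that stay within $\epsilon/2$ of the given one for $|n|\ge j$ are $\epsilon$-separated at times $|n|<j$. By compactness there are finitely many for each $j$. ∎

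## 5. The unstable dimension is two

Let $\zeta$ lie in a minimal set with $\dim E^u=k$. The stable manifold theorem (see [Ru]) gives local stable manifolds of codimension $k$ and local unstable manifolds of dimension $k$. They are analytic because $R$ is.

**Upper bound: $k\le2$.** Let $W$ be a small closed $k$-ball in the local unstable manifold of $\zeta$. By Lemma 3 it consists of bi-cubic pairs. Those of type $\le B'$, for any $B'\ge B$, belong to $K_{B'}$ by definition.

Glue all pairs of $W$ at the same point $x$. Then $\rho$ is continuous on $W$, and $\delta$ is continuous on each irrational level set of $\rho$.

The points of $W$ have mutually asymptotic backward orbits. By Theorem B, those with a given signature of bounded type also have asymptotic forward orbits. By Lemma 7, each such signature occurs only countably often in $W$.

Suppose $k\ge3$. Numbers of bounded type are dense. So some level set $Z$ of $\rho$, of bounded type, either equals $W$ or separates $W$. In both cases $Z$ has topological dimension at least $2$ [HW, Theorem IV 4]. A continuous map from such a compact set to a circle has a fibre of positive dimension [HW, Theorem VI 7]. So $\delta|_Z$ has an uncountable fibre, a contradiction.

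**Lower bound: $k\ge2$.** Let
$$A(x)=x-\frac{\sin2\pi x}{2\pi},\qquad F_{s,t}(x)=A\big(s+A(x+t)\big).$$
The critical values are $0$ and $A(s)$ modulo $1$. The associated pairs are bi-cubic and depend analytically on $(s,t)$, including at $s=0$.

Let $(\rho,\delta_*)$ be the signature of $f_\zeta$, with $0\le\delta_*<1$. The rotation number is monotone in $t$, and strictly so at irrational values. Hence there is a unique $t(s)$, continuous in $s$, for which $f_s=F_{s,t(s)}$ has translation number $\rho$. The corresponding $\delta(s)$ moves continuously from $0$ to $1$ as $s$ does.

Let $s_0<1$ be the last parameter with $\delta(s_0)=\delta_*$. By Theorem B, some $\mathcal R^{n_1}f_{s_0}$ lies in the local stable manifold $W^s$ of a point on the orbit of $\zeta$.

*The $t$-direction is not tangent to $W^s$.* Write $F=F_{s,t}$ and $x_j=F^{\circ j}(0)$. Then
$$\partial_tx_{j+1}=F'(x_j)(\partial_tx_j+1)\ge F'(x_j)\ge0 .$$
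The ratio $|F'|/|F|$ tends to infinity at a zero of $F$. So the closest returns $y_n=x_{q_n}-p_n$, where $p_n/q_n$ are the convergents of $\rho$, satisfy $\partial_ty_n/|y_n|\to+\infty$. Consecutive $y_n$ have opposite signs, so
$$\big|\partial_t\log|y_{n+1}/y_n|\big|\to\infty .$$
But $|y_{n+1}/y_n|$ is the coordinate $b$ of the $n$-th renormalization. So this tangent vector has an unbounded forward orbit. In particular $k\ge1$.

Suppose $k=1$. By the implicit function theorem, for each $s$ near $s_0$ there is a nearby $t$ with $\mathcal R^{n_1}F_{s,t}\in W^s$. This map has the same heights as $f_{s_0}$, so $t=t(s)$. Consequently, for some $s_1>s_0$, the diameter of the arc $\{\mathcal R^nf_s:s_0\le s\le s_1\}$ tends to zero.

On the other hand, $\delta$ is not constant on $[s_0,s_1]$. In the coordinate that conjugates $f_s$ to the rotation, the tiles do not move, while the second critical point sweeps an interval. For large $n$ it crosses a whole tile of the orbit of $I_\eta$ at level $n$. By the intermediate value theorem, every $x\in[0,1]$ is then a critical point of the map $\phi$ of $\mathcal R^nf_s$ for some $s\in[s_0,s_1]$.

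Any limit pair of these arcs therefore has $\phi'\equiv0$, which is impossible in $K$. So $k=2$, and part 2 of the Theorem is proved.

## 6. The stable leaves

The stable manifold theorem now applies to all of $K$ and gives the first sentence of part 3. If two pairs have renormalizations that are conjugate as in part 3, then Theorem B shows that their orbits are asymptotic.

For the converse, we may renormalize and assume that the bi-cubic pair $\zeta'$ lies in a small local stable manifold of $\zeta$. The two pairs have the same heights. Hence there are increasing homeomorphisms $H_\zeta$ and $H_{\zeta'}$, fixing $0$, that conjugate them near their intervals to the same pair of translations $(y-\omega,\,y+1)$. These conjugacies depend continuously on the pair.

Let $c$ be a zero of $u$ or $w$ in its interval, and let $c'$ be its continuation to $\zeta'$. The point $c$ lies in a tile, so $c=h(c_1)$ for a prefix $h$ and a zero $c_1$ belonging to $R\zeta$. The same relation holds for the continuations.

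Thus each renormalization multiplies the discrepancy $H_\zeta(c)-H_{\zeta'}(c')$ by a factor of modulus greater than $1$. The discrepancy tends to zero because the orbits are asymptotic, so it is zero.

So $H_{\zeta'}^{-1}\circ H_\zeta$ carries the zeros of $u,w$ to the corresponding zeros for $\zeta'$. Since $d(\zeta')=3$, there are no others. It also carries the zero of $\eta$ to the corresponding zero. Hence it preserves all critical points and their orders. This completes the proof of the Theorem. ∎
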